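\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\def\<{\langle}\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CBV}{\text{\it CBV}[0,1]}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Sharp existence and uniqueness criteria for\\ pathwise It\^o differential equations}
\author{Claude}
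\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subject only to a condition at infinity, we determine all continuous functions $\sigma$ for which the equation $dz=\sigma(z)\,dx+b(t,z)\,dA$ can be solved in F\"ollmer's sense for every function $x$ with continuous quadratic variation and every continuous drift. For Lipschitz $\sigma$, the criterion is that $(\sigma^2)'$ be continuous except for downward jumps. In particular, $dz=(1+|z|)\,dx$ can fail to have a solution. We also give a necessary and sufficient condition of Osgood type for well-posedness. For time-dependent coefficients, we lower the $C^2$ hypothesis in a theorem of Mishura and Schied to $C^1$ for existence and to Osgood-continuous derivatives for uniqueness. Finally, we construct dense sets of functions with prescribed local quadratic variation for every locally bounded Borel volatility. The sequence of partitions is an arbitrary refining one.
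\end{abstract}

\section{Introduction}

F\"ollmer~\cite{Foellmer} showed that It\^o's formula holds for any single function $x\in C[0,1]$ that has a continuous quadratic variation $\<x\>$ along a sequence of partitions, the integral being a limit of left Riemann sums. It is natural to ask how much of It\^o's theory of differential equations survives in this setting. That is, one would like to know for which coefficients the equation
\begin{equation}\label{IDE}
dz(t)=\sigma(t,z(t))\,dx(t)+b(t,z(t))\,dA(t),\qquad z(0)=z_0,
\end{equation}
can be solved for every such $x$ and every continuous $A$ of bounded variation.

Mishura and Schied~\cite[Theorem 2.12]{MS} adapted the method of Doss~\cite{Doss} and Sussmann~\cite{Sussmann} to this problem. They proved existence and uniqueness when $\sigma$ is of class $C^2$ with bounded first derivatives and $b$ is locally Lipschitz with linear growth. From this they obtained functions with the local quadratic variation $\<z\>_t=\int_0^t\sigma^2(s,z(s))\,ds$, which are needed for pathwise hedging as in~\cite{BW}. Hirai~\cite{Hirai} solved several classes of equations with c\`adl\`ag integrators. Related equations for processes with finite quadratic variation are treated in~\cite{CR,RV}.

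The results we know of for nonsmooth coefficients require more of $x$ than a quadratic variation. They concern sample paths of semimartingales~\cite{KR} or typical paths in the game-theoretic sense~\cite{BKN,LPP}. Likewise, the pathwise It\^o formulas for nonsmooth functions in~\cite{AC,DOS} involve conditions on the local times or discrete occupation measures of $x$. Sharp counterexamples are available for systems driven by rough paths~\cite{Davie}, but we are not aware of any necessary conditions for the scalar equation~\eqref{IDE}.

In this paper, we obtain the following results.
\begin{enumerate}[\rm(A)]
\item A necessary and sufficient condition on a continuous function $\sigma=\sigma(\xi)$ for the existence of solutions (Theorem~\ref{existence thm}). The Lipschitz condition of It\^o's theory turns out to be neither necessary nor sufficient. For positive $\sigma$, concave corners are allowed and convex corners are not.
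\item A necessary and sufficient condition for existence and uniqueness when $\sigma$ is Lipschitz and $b$ is dominated by $\sigma$ near the zeros of $\sigma$ (Theorem~\ref{uniqueness thm}).
\item A version of the theorem of Mishura and Schied for time-dependent coefficients of class $C^1$ (Theorem~\ref{time thm}), and a construction of functions with local quadratic variation that needs no continuity of the volatility (Theorem~\ref{local thm}).
\end{enumerate}
The nonexistence statements in (A) do not depend on a choice of admissible integrands. They exclude every continuous function for which the Riemann sums converge and satisfy~\eqref{IDE}.

For existence, we use the Doss--Sussmann transformation, which here leads to an ordinary differential equation with a discontinuous right-hand side. We solve it by Perron's method, in the form developed for upward discontinuities by Biles and Binding~\cite{BB} and Hassan and Rzymowski~\cite{HR}. An arbitrary solution is not enough, because the Riemann sums may diverge if it spends positive time at a discontinuity. We therefore choose the values of the right-hand side at its discontinuities, depending on $x$, so that no solution can stay there. For necessity, the main tool is a construction of functions whose quadratic variation is generated in the gaps of a Cantor set. These functions are piecewise linear in each gap, and this determines what any solution must do there.

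Section~\ref{prelim sec} contains the definitions. The results (A), (B), and (C) are stated in Sections~\ref{existence sec}, \ref{uniqueness sec}, and~\ref{time sec}, respectively. The proofs are given in Section~\ref{proofs sec}.

\section{Main results}

\subsection{Preliminaries}\label{prelim sec}

We fix finite partitions $\T_1\subset\T_2\subset\cdots$ of $[0,1]$ with mesh tending to zero. For $s\in\T_n$, let $s'$ be the next point of $\T_n$, with $1'=1$, and put
$$\Delta_sf:=f(s')-f(s),\qquad \<f\>^n_t:=\sum_{s\in\T_n,\,s\le t}(\Delta_sf)^2.$$
A \emph{driver} is a function $x\in C[0,1]$ with $x(0)=0$ such that $\<x\>_t:=\lim_n\<x\>_t^n$ exists for all $t$ and is continuous in $t$. We write $\CBV$ for the continuous functions of bounded variation. A function $f(t,\xi)$ has \emph{linear growth} if $|f(t,\xi)|\le c(1+|\xi|)$ for some $c$.

\begin{definition}
Let $x$ be a driver, $A\in\CBV$, and $\sigma,b\in C([0,1]\times\R)$. We call $z\in C[0,1]$ a \emph{solution} of~\eqref{IDE} if, for every $t$, the following limit exists and
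$$z(t)=z_0+\lim_{n\uparrow\infty}\sum_{s\in\T_n,\,s\le t}\sigma(s,z(s))\,\Delta_sx+\int_0^tb(s,z(s))\,dA(s).$$
A solution is \emph{tame} if
\begin{equation}\label{tame}
\sup_n\sum_{s\in\T_n}\big|\Delta_sz-\sigma(s,z(s))\,\Delta_sx\big|<\infty.
\end{equation}
It is \emph{admissible} if $\sigma(t,z(t))=f_\xi(\mathbf A(t),x(t))$, where $\mathbf A$ is a vector of functions in $\CBV$ and $f(\mathbf a,\xi)$ is of class $C^1$, with continuous $f_{\xi\xi}$, near the range of $(\mathbf A,x)$.
\end{definition}

The solutions considered in~\cite{MS} are the admissible ones. Tameness is a weaker requirement that makes no reference to a representing function and still determines the quadratic variation.

\begin{proposition}\label{tame prop}
Every admissible solution is tame. Every tame solution satisfies $\<z\>_t=\int_0^t\sigma^2(s,z(s))\,d\<x\>_s$ for all $t$.
\end{proposition}

\subsection{A criterion for existence}\label{existence sec}

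Let $\sigma:\R\to\R$ be continuous and let $\cN:=\{\sigma=0\}$. If $\sigma^2$ is locally Lipschitz, we put
$$\gamma:=-\tfrac14(\sigma^2)',\qquad \gamma_l(a):=\limsup_{\xi\uparrow a}\gamma(\xi),\qquad\gamma_r(a):=\liminf_{\xi\downarrow a}\gamma(\xi).$$
Thus $\gamma$ is the It\^o--Stratonovich correction $-\frac12\sigma\sigma'$. All limits of $\gamma$ are taken through the points at which $\sigma^2$ is differentiable. They agree with the corresponding essential limits, since each value of $\gamma$ is a limit of averages of $\gamma$. We denote by $\cD$ the set of points at which $\gamma$ has no limit. Outside $\cD$, the function $\gamma$ is defined and equal to its limit. Consider the following two conditions.
\begin{enumerate}[\rm(E1)]
\item There is a constant $C\ge1$ such that $|\sigma(\xi)|\le C|\sigma(\zeta)|$ whenever $\xi$ and $\zeta$ lie in the same component of $\R\setminus\cN$ and $\big|\int_\xi^\zeta d\eta/\sigma(\eta)\big|\le1$.
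\item The function $\sigma^2$ is locally Lipschitz, and $\gamma_l(a)<\gamma_r(a)$ for every $a\in\cD$.
\end{enumerate}
The second part of (E2) says that, at each of its discontinuities, $(\sigma^2)'$ drops by a positive amount from left to right. One-sided limits need not exist.

\begin{theorem}\label{existence thm}
Let $\sigma:\R\to\R$ be continuous, and Lipschitz outside some compact interval. Then the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item Equation~\eqref{IDE} has a solution for every driver $x$, every $A\in\CBV$, every $z_0$, and every bounded continuous $b:\R\to\R$.
\item Equation~\eqref{IDE} has a tame solution for every driver $x$, every $A\in\CBV$, every $z_0$, and every $b\in C([0,1]\times\R)$ of linear growth.
\item The function $\sigma$ satisfies {\rm(E1)} and {\rm(E2)}.
\end{enumerate}
\end{theorem}

The assumption at infinity serves to exclude explosions. Under it, (E1) holds automatically if $\sigma$ is Lipschitz or has no zeros. Note also that (c) does not involve the partitions.

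\begin{example}\label{existence ex}
\begin{enumerate}[\rm(a)]
\item The function $\sigma(\xi)=1+|\xi|$ violates (E2). No drift is needed for the counterexample. By Lemma~\ref{trap lemma} below, there is a driver $x$ for which
$$dz(t)=(1+|z(t)|)\,dx(t),\qquad z(0)=0,$$
has no solution.
\item The functions $1+e^{-|\xi|}$ and $|\xi|$ satisfy (E1) and (E2). So does every Lipschitz function of class $C^1$, and every positive Lipschitz function that is locally semiconcave, even if its corners are dense.
\item For $0<p<1$, the function $|\xi|^p$ violates (E1). By Lemma~\ref{block lemma}, the equation $dz=|z|^p\,dx+dA$ can have no solution, even if $\<x\>=0$.
\item Let $\sigma(\xi)=\xi^2(2+\sin\xi^{-2})$ near $0$, and let $\sigma$ be positive, $C^1$, and Lipschitz away from $0$. Then (E1) and (E2) hold, although $\sigma'$ is unbounded near $0$.
\end{enumerate}
\end{example}

\subsection{A criterion for well-posedness}\label{uniqueness sec}

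Let $v\mapsto\phi(\xi,v)$ denote the solution of $\phi_v=\sigma(\phi)$ with $\phi(\xi,0)=\xi$. For $\omega\ge0$, we write $\int_{0+}du/\omega(u)=\infty$ if the integral over $(0,\eps)$ is infinite for every $\eps>0$, where $1/0=\infty$.

\begin{theorem}\label{uniqueness thm}
Let $\sigma:\R\to\R$ be Lipschitz and let $b:\R\to\R$ be continuous with linear growth. Suppose that each zero of $\sigma$ has a neighborhood on which $|b|$ is bounded by a multiple of $|\sigma|$. Then the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item Equation~\eqref{IDE} has exactly one tame solution for every driver $x$, every $A\in\CBV$, and every $z_0$.
\item The function $\sigma$ is of class $C^1$ on $\R\setminus\cN$, and every $a\notin\cN$ has a compact neighborhood $U\subset\R\setminus\cN$ such that $\int_{0+}du/\omega_U(u)=\infty$, where
$$\omega_U(u):=\max_{\xi\in U}\Big\{\big(\sigma'(\xi)-\sigma'(\phi(\xi,u))\big)^++\Big|\frac b\sigma(\phi(\xi,u))-\frac b\sigma(\xi)\Big|\Big\}.$$
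\end{enumerate}
\end{theorem}

The assumption on the zeros is void if $b=0$ or if $\sigma$ does not vanish. The condition on $\sigma'$ is one-sided. For $b=0$, it holds if $\sigma$ is positive, convex, and $C^1$, whatever the modulus of continuity of $\sigma'$. It also holds if $\sigma'$ is log-Lipschitz. H\"older continuity of $\sigma'$ is not enough, even for drivers of the kind constructed in~\cite{MS}.

\begin{example}\label{Holder ex}
Let $(\T_n)$ be the dyadic partitions, $0<\alpha<1$, and $\sigma(\xi)=1/(1+|\xi|^{1+\alpha})$. There is a $\frac12$-H\"older continuous driver with $\<x\>_t=t$ for which $dz=\sigma(z)\,dx$, $z(0)=0$, has more than one admissible solution.
\end{example}

Some restriction such as tameness is needed in any uniqueness statement, even for the equation $dz=z\,dx$.

\begin{proposition}\label{wild prop}
Let $\sigma$ be of class $C^1$ near $z_0$, with $\sigma(z_0)\sigma'(z_0)\ne0$. There is a driver with $\<x\>=0$ for which $dz=\sigma(z)\,dx$, $z(0)=z_0$, has a solution $z$ that satisfies $\<z\>=0$ and differs from the tame solution $\phi(z_0,x(\cdot))$.
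\end{proposition}

\subsection{Time-dependent coefficients and local quadratic variation}\label{time sec}

The next theorem contains the existence and uniqueness assertions of~\cite[Theorem 2.12]{MS}. Its proof is a short refinement of the one given there. By Examples~\ref{existence ex}(a) and~\ref{Holder ex}, one cannot replace $C^1$ by Lipschitz in part (a), or the Osgood modulus by a H\"older modulus in part (b).

\begin{theorem}\label{time thm}
Let $\sigma\in C^1(I\times\R)$ for an open interval $I\supset[0,1]$, with $\sigma_\xi$ bounded and $\sigma_t$ of linear growth. Let $b\in C([0,1]\times\R)$ have linear growth, let $x$ be a driver, and let $A\in\CBV$.
\begin{enumerate}[\rm(a)]
\item Equation~\eqref{IDE} has a tame solution for each $z_0$, and all tame solutions are admissible.
\item Suppose that for each $R>0$ there is a nondecreasing function $\omega$ with $\omega(u)\ge u$ and $\int_{0+}du/\omega(u)=\infty$ such that
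$$|f(t,\xi)-f(t,\zeta)|\le\omega(|\xi-\zeta|)\qquad\text{for }f\in\{\sigma_t,\sigma_\xi,b\},\ t\in[0,1],\ |\xi|,|\zeta|\le R.$$
Then the tame solution is unique.
\end{enumerate}
\end{theorem}

In~\cite[Corollary 2.13]{MS}, equation~\eqref{IDE} is used to show that, for a $C^2$ volatility, the functions with the corresponding local quadratic variation are dense in $C[0,1]$ and connect any two points. Das, Kim, and Lim~\cite{DKL} recently proved density results for prescribed $p$-th variations that do not depend on the state. Theorem~\ref{existence thm} limits what can be achieved by solving~\eqref{IDE} with an arbitrary driver. The construction behind our counterexamples, however, removes all regularity assumptions from this application.

\begin{theorem}\label{local thm}
Let $\beta:[0,1]\times\R\to[0,\infty)$ be Borel measurable and locally bounded. For every $f\in C[0,1]$, every $\eps>0$, and every finite set $S\subset[0,1]$, there is $z\in C[0,1]$ with $\sup|z-f|\le\eps$, with $z=f$ on $S$, and with
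$$\<z\>_t=\int_0^t\beta(s,z(s))\,ds\qquad\text{for all }t\in[0,1].$$
\end{theorem}

\begin{remark}
The criteria in Theorems~\ref{existence thm} and~\ref{uniqueness thm} refer to the class of all drivers, and less may suffice for a particular one. For time-dependent $\sigma$, and for uniqueness at zeros of $\sigma$ that are crossed by the drift, we have only the sufficient conditions of Theorem~\ref{time thm}.
\end{remark}

\section{Proofs}\label{proofs sec}

We write $\|f\|_n:=(\<f\>^n_1)^{1/2}$ and denote the total variation of $f$ by $\Var(f)$. Then
\begin{equation}\label{norm facts}
\|f\|_n^2\le(\sup f-\inf f)\Var(f),\qquad\big|(\<f+g\>^n_t)^{1/2}-(\<f\>_t^n)^{1/2}\big|\le\|g\|_n,
\end{equation}
and $\|f\|_n\to0$ for $f\in\CBV$. Hence the quadratic variation is not affected by adding a function $g$ with $\|g\|_n\to0$. If $x$ is a driver and $Q=\<x\>$, the measures $\sum_{s\in\T_n}(\Delta_sx)^2\delta_s$ converge weakly to the atomless measure $dQ$.

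Given $x$ and $A$, we put
$$V(t):=t+\Var(A|_{[0,t]})+Q(t).$$
Let $\cL$ be the set of functions that are Lipschitz with respect to $V$. A dot denotes the derivative with respect to $V$, and ``a.e.'' in the time variable refers to $dV$. Since $V$ is continuous and strictly increasing, the theorems of Lebesgue, Gronwall, Carath\'eodory, and Osgood apply after a change of variable.

\subsection{Auxiliary results and the proof of Proposition~\ref{tame prop}}

\begin{proof}[Proof of Proposition~\ref{tame prop}]
We use F\"ollmer's formula in the form of~\cite[Theorem 9]{Schied}. It states that the Riemann sums of $f_\xi(\mathbf A,x)$ converge and that
\begin{equation}\label{Ito}
df(\mathbf A,x)=f_\xi(\mathbf A,x)\,dx+\nabla_{\mathbf a}f(\mathbf A,x)\cdot d\mathbf A+\tfrac12f_{\xi\xi}(\mathbf A,x)\,dQ.
\end{equation}
So an admissible solution differs from $f(\mathbf A,x)$ by a function in $\CBV$. By Taylor's formula,
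$$\Delta_sf(\mathbf A,x)-f_\xi(\mathbf A(s),x(s))\Delta_sx=O\big(|\Delta_s\mathbf A|+(\Delta_sx)^2\big),$$
and~\eqref{tame} follows. For a tame solution, the summands in~\eqref{tame} tend to zero uniformly, so the sum of their squares tends to zero. Hence $\<z\>^n_t$ has the same limit as $\sum_{s\le t}\sigma^2(s,z(s))(\Delta_sx)^2$.
\end{proof}

In the rest of this subsection, $\sigma:\R\to\R$ is as in Theorem~\ref{existence thm}. We assume (E1) and that $\sigma^2$ is locally Lipschitz.

\begin{lemma}\label{flow lemma}
\begin{enumerate}[\rm(a)]
\item The flow $\phi$ is uniquely and globally defined, and it fixes the points of $\cN$.
\item Let $J(\xi,v):=\sigma(\phi(\xi,v))/\sigma(\xi)$ for $\xi\notin\cN$ and $J(\xi,v):=1$ for $\xi\in\cN$. Then
$$C^{-|v|-1}\le J(\xi,v)\le C^{|v|+1},\qquad\phi(\zeta,v)-\phi(\xi,v)=\int_\xi^\zeta J(\eta,v)\,d\eta.$$
\item For $a\in\cN$, we have $\gamma(a)=0$ and $\gamma_l(a)\ge0\ge\gamma_r(a)$.
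\item For all $\xi$ and $v$, we have $\sigma(\phi(\xi,v))-\sigma(\xi)=-2\int_0^v\gamma(\phi(\xi,u))\,du$, and hence
\begin{equation}\label{Taylor}
\phi(\xi,v)-\xi-\sigma(\xi)v=-2\int_0^v(v-u)\,\gamma(\phi(\xi,u))\,du.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
On a component of $\R\setminus\cN$, let $\Lambda$ be a primitive of $1/\sigma$. It is unbounded at an infinite end because $\sigma$ has linear growth. It is unbounded at a finite end because (E1) would otherwise force $\sigma$ to vanish near that end. So no solution enters or leaves the component in finite time, and $\phi(\xi,v)=\Lambda^{-1}(\Lambda(\xi)+v)$ there. This proves (a).

The bounds in (b) follow by iterating (E1). The map $\phi(\cdot,v)$ is the identity on $\cN$, and on each component it is an increasing $C^1$ bijection with derivative $J(\cdot,v)$. Computing the measure of the image of $[\xi,\zeta]$ gives the formula in (b).

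If $a\in\cN$, the flow line that runs from $\xi$ towards $a$ does not pass $a$ in unit time. Hence $|\sigma(\xi)|\le C|\xi-a|$, and $\sigma^2$ has derivative zero at $a$. The averages of $\gamma$ over $[a-\eps,a]$ and $[a,a+\eps]$ thus tend to zero, which gives (c). Part (d) follows from (c) if $\xi\in\cN$. Otherwise it is the chain rule, since $\sigma$ is locally Lipschitz off $\cN$ and $\phi(\xi,\cdot)$ is a diffeomorphism.
\end{proof}

In particular, $\phi$ is continuous. The function $J$ is continuous in $v$ for each $\xi$, and it is jointly continuous on $(\R\setminus\cN)\times\R$. The next lemma is the Doss--Sussmann transformation at this level of regularity.

\begin{lemma}\label{reduction lemma}
Let $z\in C[0,1]$ and $B:=\phi(z,-x)$, so that $z=\phi(B,x)$.
\begin{enumerate}[\rm(a)]
\item The function $z$ satisfies~\eqref{tame} if and only if $B\in\CBV$.
\item If $B\in\CBV$ and $dQ(\{z\in\cD\})=0$, then $z$ solves~\eqref{IDE} if and only if $B(0)=z_0$ and
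\begin{equation}\label{B eq}
J(B,x)\,dB=b(t,z)\,dA+\gamma(z)\,dQ.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By the flow property, $\Delta_sz-\sigma(z(s))\Delta_sx=\rho_s+r_s$, where
$$\rho_s:=\phi(B(s'),x(s'))-\phi(B(s),x(s')),\qquad r_s:=\phi(z(s),\Delta_sx)-z(s)-\sigma(z(s))\Delta_sx.$$
By Lemma~\ref{flow lemma}, $|\rho_s|$ lies between two positive multiples of $|\Delta_sB|$, and $r_s=O((\Delta_sx)^2)$. This proves (a).

If $B\in\CBV$, the substitution rule gives $\rho_s=\int_s^{s'}J(B(r),x(s'))\,dB(r)$. By dominated convergence, $\sum_{s\le t}\rho_s\to\int_0^tJ(B,x)\,dB$. By~\eqref{Taylor}, $-r_s$ equals $(\Delta_sx)^2$ times an average of values of $\gamma$ at points whose distance from $z(s)$ tends to zero uniformly. On a compact interval, $\gamma$ can be enclosed between two bounded sequences of continuous functions that converge to $\gamma$ outside $\cD$. Weak convergence therefore yields $\sum_{s\le t}r_s\to-\int_0^t\gamma(z)\,dQ$. Thus
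$$\lim_n\sum_{s\le t}\sigma(z(s))\Delta_sx=z(t)-z(0)-\int_0^tJ(B,x)\,dB+\int_0^t\gamma(z)\,dQ,$$
which proves (b).
\end{proof}

\begin{lemma}\label{countable lemma}
The set $\{a\in\cD\,|\,\gamma_l(a)\le\gamma_r(a)\}$ is countable.
\end{lemma}

\begin{proof}
Let $\gamma_*$ and $\gamma^*$ be the two-sided lower and upper limits of $\gamma$. For $a$ in the set, choose rationals with $\gamma_*(a)<p<q<\gamma^*(a)$. Then $\gamma_l(a)<q$ or $\gamma_r(a)>p$. In the first case, $a$ is isolated from the left in $\{\gamma^*>q\}$. In the second, it is isolated from the right in $\{\gamma_*<p\}$. A subset of $\R$ has only countably many points that are isolated from one side.
\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{existence thm}}

Assume (E1) and (E2), and fix $x$, $A$, $b$, and $z_0$. For $B\in\cL$, we write
$$z_B:=\phi(B,x),\qquad\partial B:=J(B,x)\dot B.$$
Note that $|z_B|\le c(1+|B|)$ for a constant $c$, and that $z_B(t)\in\cN$ if and only if $B(t)\in\cN$. The first lemma deals with the discontinuity of $J$ on $\cN$.

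\begin{lemma}\label{closure lemma}
Let $B_n\in\cL$ have a common Lipschitz constant and converge uniformly to $B$. Let $\kappa_n$ be measurable functions with values in a fixed compact subset of $(0,\infty)$. Suppose that $\kappa_n=1$ on $\{B_n\in\cN\}$ and that $\kappa_n\to J(B,x)$ on $\{B\notin\cN\}$. If $f_n:=\kappa_n\dot B_n$ converges a.e.\ on $E:=\{B\in\cN\}$, then $f_n\to\partial B$ weakly in $L^2(dV)$.
\end{lemma}

\begin{proof}
We have $\dot B_n\to\dot B$ weakly, which gives the assertion outside $E$. Let $f$ be the limit of $f_n$ on $E$, and let $\Psi$ be a primitive of $1_{\R\setminus\cN}$. Since $\Psi(B_n)\to\Psi(B)$ uniformly, we have $1_{\{B_n\notin\cN\}}\dot B_n\to1_{\{B\notin\cN\}}\dot B$ weakly. Testing against $1_E\sgn f$ gives
$$\int_E1_{\{B_n\notin\cN\}}\,\kappa_n^{-1}f_n\sgn f\,dV\longrightarrow0.$$
As $f_n\to f$ in $L^1(E)$, it follows that $1_{\{B_n\notin\cN\}}f_n\to0$ in $L^1(E)$. Hence the bounded sequence $f_n-\dot B_n=(1-\kappa_n^{-1})1_{\{B_n\notin\cN\}}f_n$ tends to zero in $L^1(E)$. So $f_n\to\dot B=\partial B$ weakly on $E$.
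\end{proof}

\begin{lemma}\label{Peano lemma}
Let $f(t,\xi)$ be Borel in $t$, continuous in $\xi$, and of linear growth. Then the equation $\partial B=f(t,z_B)$ a.e.\ has a solution $B\in\cL$ on $[t_0,1]$ for every $t_0$ and every initial value $B(t_0)$.
\end{lemma}

\begin{proof}
The function $J_n(\xi,v):=1+(J(\xi,v)-1)\min\{1,n\operatorname{dist}(\xi,\cN)\}$ is continuous and obeys the same bounds as $J$. Carath\'eodory's theorem gives solutions of $J_n(B_n,x)\dot B_n=f(t,z_{B_n})$. By Gronwall's inequality, they have a common bound and a common Lipschitz constant. Apply Lemma~\ref{closure lemma} to a uniformly convergent subsequence, with $\kappa_n=J_n(B_n,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence thm}, {\rm(c)$\Rightarrow$(b)}]
By Lemmas~\ref{flow lemma}(c) and~\ref{countable lemma}, the set $\cD$ is countable and disjoint from $\cN$. Since $\gamma$ has linear growth, the upper semicontinuous envelope of $|\gamma|$ is therefore bounded by a lower semicontinuous function of the form $c(1+|\xi|)1_{\R\setminus\cN}(\xi)$. By Hahn's insertion theorem, there is a continuous function $\lambda$ between the two. Thus $|\gamma|\le\lambda$, $\lambda$ has linear growth, and $\lambda=0$ on $\cN$.

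\emph{Step 1: the values at the discontinuities.} Fix $a\in\cD$ and numbers $\gamma_l(a)<\theta_a<\theta_a'<\gamma_r(a)$. Choose a sequence $B_i\in\cL$ for which $\bigcup_i\{z_{B_i}=a\}$ has the largest possible measure. For every $B\in\cL$, this union contains $\{z_B=a\}$ up to a null set. On $\{z_B=z_{B_i}=a\}$ we have $B=B_i$, and hence $\partial B=\partial B_i$ a.e. So there is a Borel function $m_a$ such that
\begin{equation}\label{forced}
\partial B=m_a\quad\text{a.e.\ on }\{z_B=a\},\text{ for every }B\in\cL.
\end{equation}
Put $\Gamma(t,a):=\theta_a'$ if $m_a(t)=b(t,a)\dot A(t)+\theta_a\dot Q(t)$, and $\Gamma(t,a):=\theta_a$ otherwise. For $\xi\notin\cD$, put $\Gamma(t,\xi):=\gamma(\xi)$. It suffices to find $B\in\cL$ with $B(0)=z_0$ and
\begin{equation}\label{Gamma eq}
\partial B=b(t,z_B)\dot A+\Gamma(t,z_B)\dot Q\quad\text{a.e.}
\end{equation}
Indeed, \eqref{forced} and~\eqref{Gamma eq} force $\dot Q=0$ a.e.\ on $\{z_B=a\}$. Since $\cD$ is countable, we get $dQ(\{z_B\in\cD\})=0$, and $z_B$ is a tame solution by Lemma~\ref{reduction lemma}.

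The value $\Gamma(t,\xi)$ always lies between the lower and upper limits of $\gamma$ at $\xi$. Hence $|\Gamma(t,\xi)|\le\lambda(\xi)$ and
\begin{equation}\label{quasi}
\limsup_{\zeta\uparrow\xi}\Gamma(t,\zeta)\le\gamma_l(\xi)\le\Gamma(t,\xi)\le\gamma_r(\xi).
\end{equation}

\emph{Step 2: the largest subsolution.} Let $\cS$ be the set of all $B\in\cL$ with $B(0)=z_0$ and
\begin{equation}\label{sub}
-\lambda(z_B)\dot Q\le\partial B-b(t,z_B)\dot A\le\Gamma(t,z_B)\dot Q\quad\text{a.e.}
\end{equation}
This set is nonempty, by Lemma~\ref{Peano lemma} applied to $f_0(t,\xi):=b(t,\xi)\dot A(t)-\lambda(\xi)\dot Q(t)$. It is closed under finite maxima, and its elements have a common Lipschitz constant by Gronwall's inequality. So $B^*:=\sup\cS$ is the uniform limit of an increasing sequence $B_n\in\cS$, and $z_{B_n}\uparrow z^*:=z_{B^*}$.

On $\{B^*\in\cN\}$ we have $\lambda(z_{B_n})\to0$, and thus $\partial B_n\to b(t,z^*)\dot A$ a.e. By Lemma~\ref{closure lemma}, $\partial B_n\to\partial B^*$ weakly. Moreover, $\limsup_n\Gamma(t,z_{B_n})\le\Gamma(t,z^*)$ by~\eqref{quasi}. Integrating~\eqref{sub} over an arbitrary Borel set and using Fatou's lemma shows that $B^*\in\cS$.

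\emph{Step 3: $B^*$ solves~\eqref{Gamma eq}.} Where $\dot Q=0$, this follows from~\eqref{sub}. Elsewhere, write $\partial B^*=b(t,z^*)\dot A+v\dot Q$, and suppose that $v<\Gamma(t,z^*)$ on a set of positive measure. By~\eqref{quasi}, there are rationals $\theta$ and $\delta>0$ such that
$$P:=\big\{t\,\big|\,\dot Q(t)>0,\ -\lambda(z^*(t))\le v(t)<\theta,\text{ and }\gamma\ge\theta\text{ on }(z^*(t),z^*(t)+\delta)\big\}$$
has positive measure. For $t\in P$, we have $\Gamma(t,\cdot)\ge\theta$ on $(z^*(t),z^*(t)+\delta)$. We also have $-\lambda(z^*(t))<\theta\le\lambda(z^*(t))$, so that $z^*(t)\notin\cN$.

Choose $t_0\in P$, $t_0<1$, such that $B^*$ is differentiable at $t_0$ and $t_0$ is a Lebesgue point of $1_P$, $\dot A$, and $\dot Q$. By Lemma~\ref{Peano lemma}, there is $B$ on $[t_0,1]$ with $B(t_0)=B^*(t_0)$ and
$$\partial B=b(t,z_B)\dot A+\big(\theta1_P-\lambda(z_B)1_{P^c}\big)\dot Q.$$
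Since $J$ is continuous at $(B(t_0),x(t_0))$, the function $B-B^*$ has at $t_0$ the right derivative
$$\frac{(\theta-v(t_0))\dot Q(t_0)}{J(B(t_0),x(t_0))}>0.$$
So there is $t_1>t_0$ such that $z^*<z_B<z^*+\delta$ and $\theta>-\lambda(z_B)$ on $(t_0,t_1]$. Consequently, $B$ satisfies~\eqref{sub} on this interval. Now follow $B^*$ on $[0,t_0]$, then $B$ on $[t_0,t_1]$, and then a solution with right-hand side $f_0$. The result belongs to $\cS$ and exceeds $B^*$ at $t_1$, which is impossible.
\end{proof}

\subsection{A construction of drivers and the proof of Theorem~\ref{local thm}}

A \emph{cell of level $m$} is an interval between two consecutive points of $\T_m$. Every open subinterval of $[0,1]$ contains cells of all sufficiently high levels. We shall often use the following observation. If $f$ vanishes outside the interior of a cell of level $m$, then $f=0$ on $\T_n$ for $n\le m$, while for $n\ge m$ all nonzero increments of $f$ along $\T_n$ occur inside the cell.

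A \emph{comb} of height $h$ with \emph{tips} $p_1,\dots,p_M$ is a function
$$H(t)=h\sum_{i=1}^M\big(1-|t-p_i|/\delta\big)^+$$
whose summands have disjoint supports. By~\eqref{norm facts}, $\|H\|_n^2\le2Mh^2$ for all $n$. Equality holds if the tips are non-adjacent interior points of $\T_n$ and $H$ vanishes on the rest of $\T_n$. On the other hand, $\|H\|_n\to0$. So a comb carries quadratic variation only over a finite range of levels, which we control through the tips and the width $\delta$. We will replace old combs by new ones, one at a time.

The construction runs in stages $k=1,2,\dots$. Its data are integers $M_k\ge1$ and heights $h_k>0$ with
$$\sum_kh_k<\infty,\qquad\mu_k:=2M_kh_k^2\longrightarrow0,$$
and continuous nondecreasing functions $Q_k$ with $Q_k(0)=0$. The function $Q_k$ may depend on the stages before $k$. For $1\le i\le N_k:=\lfloor Q_k(1)/\mu_k\rfloor$, let
$$O_{k,i}:=\{t\,|\,(i-1)\mu_k<Q_k(t)<i\mu_k\},\qquad u_{k,i}:=\sup O_{k,i}.$$
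Stage $k$ consists of the steps ``open comb $(k,i)$'', $i\le N_k$, and ``close comb $(k-1,j)$'', $j\le N_{k-1}$, where $N_0=0$. They are performed in increasing order of the numbers $u_{k,i}$ and $u_{k-1,j}$, with ties broken arbitrarily. We number all steps consecutively by $\nu=1,2,\dots$. Step $\nu$ also fixes a level $n_\nu>n_{\nu-1}$, starting from $n_0=1$.

\emph{Opening comb $(k,i)$.} Choose a cell $I_{k,i}\subset O_{k,i}$ of level at least $n_{\nu-1}$ that contains no tip of a currently open comb. Choose $M_k$ tips from $\bigcup_n\T_n$ in its open middle third. Take $n_\nu$ so large that $\T_{n_\nu}$ contains these tips and the endpoints of $I_{k,i}$, that the neighbors of these tips in $\T_{n_\nu}$ lie in the middle third, and that no two tips of open combs are adjacent in $\T_{n_\nu}$.

\emph{Closing a comb.} Choose its width $\delta$ smaller than half the length of every cell of level $n_{\nu-1}$. With the height of the stage in which it was opened, this defines the comb $H$. Take $n_\nu$ so large that $\|H\|_n\le2^{-\nu}$ for all $n\ge n_\nu$.

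Let $x^\circ$ be the sum of all combs. The combs of one stage have disjoint supports, so $x^\circ$ is continuous and $0\le x^\circ\le\sum_kh_k$. Let $m_k$ be the level reached at the end of stage $k$, and let $x_{<k}^\circ$ be the sum of the combs of the stages before $k$.

\begin{lemma}\label{comb lemma}
If $Q_k\to Q$ uniformly, then $x^\circ$ is a driver with $\<x^\circ\>=Q$. If moreover $Q(1)>0$, then $m_k\to\infty$ and $\|x^\circ_{<k}\|_{m_k}\to0$.
\end{lemma}

\begin{proof}
If there are only finitely many steps, then $Q=0$ and $x^\circ$ is piecewise linear. Otherwise, let $n_{\nu-1}\le n\le n_\nu$, where step $\nu$ belongs to stage $k$ and has position $u$ in the above ordering. Combs opened after step $\nu$ vanish on $\T_n$. The comb treated in step $\nu$ satisfies $\|H\|_n^2\le\mu_{k-1}+\mu_k$. If $H_\iota$ denotes the comb closed in step $\iota$, the sum of the combs closed before step $\nu$ has norm at most
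\begin{equation}\label{closed combs}
\sum_\iota\min\{2^{-\iota},\|H_\iota\|_n\},
\end{equation}
which tends to zero by dominated convergence.

The remaining combs are open before and after step $\nu$. On $\T_n$ they vanish except at their tips, and no two of these tips are adjacent. By the ordering of the steps, their sum $X$ satisfies
$$\<X\>^n_t=Q_k(t\wedge u)+Q_{k-1}(t)-Q_{k-1}(t\wedge u)+O(\mu_{k-1}+\mu_k).$$
This tends to $Q(t)$, uniformly in $t$ and $u$. The first assertion now follows from~\eqref{norm facts}. For the second, note that $\|x^\circ_{<k}\|_{m_k}$ is bounded by~\eqref{closed combs} with $n=m_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local thm}]
Let $f_0$ be piecewise linear, equal to $f$ on $S$, and within $\eps/2$ of $f$. Take $M_k=1$ and $h_k=2^{-k-1}\eps$. Let $z_k$ be $f_0$ plus the combs of the stages up to $k-2$; these are closed when stage $k$ begins. Put $Q_k(t):=\int_0^t\beta(s,z_k(s))\,ds$. Choose the cells of stage $k$ so that they avoid $S$ and have total length at most $2^{-k}$. Then $z:=f_0+x^\circ$ agrees with $z_k$ outside a set of measure at most $2^{2-k}$. As all these functions have a common bound, $Q_k$ converges uniformly to $\int_0^\cdot\beta(s,z(s))\,ds$. Now apply Lemma~\ref{comb lemma}.
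\end{proof}

\begin{lemma}\label{Cantor lemma}
Let $(W_j)$ be a nonempty, at most countable family of disjoint nondegenerate compact intervals in $[0,1]$, and let $\tau_j>0$ have finite sum $\tau$. The construction can be carried out so that the cells $I_{k,i}$ are pairwise disjoint subsets of $\bigcup_jW_j$, and $x^\circ$ is a driver whose quadratic variation $Q$ has the following properties. The measure $dQ$ gives mass $\tau_j$ to $W_j$ and is carried by $\bigcup_jW_j\setminus\bigcup_{k,i}I_{k,i}$. Moreover, $|Q-i\mu_k|\le(1+\tau)\mu_k$ on $I_{k,i}$.
\end{lemma}

\begin{proof}
Let $dQ_k$ spread the mass $\tau_j$ uniformly over the part of $W_j$ that is not covered by cells of the stages before $k$. Since $dQ_k(O_{k,i})>0$, the interval $O_{k,i}$ contains an open subinterval of some $W_j$ that is disjoint from these finitely many cells. Choose $I_{k,i}$ there, with length at most $2^{-\nu-1}\eps_k|W_j|$, where $\nu$ is the number of the step and $\eps_k:=\min\{1,\mu_1,\dots,\mu_k\}$. Then at least half of $W_j$ is never covered, and the stages from $k$ on cover a subset of measure at most $\eps_k|W_j|/2$. Let $dQ$ spread $\tau_j$ uniformly over the part of $W_j$ that is never covered. We get $\sup|Q-Q_k|\le\tau\eps_k$, and the assertions follow from Lemma~\ref{comb lemma}.
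\end{proof}

\subsection{Proof of necessity in Theorem~\ref{existence thm}}

Since (b)$\Rightarrow$(a) is trivial, it remains to prove (a)$\Rightarrow$(c). This is done in the next two lemmas, in which $\sigma$ is continuous, and Lipschitz outside a compact interval.

On an interval $[t_1,t_2]$ on which $x$ is piecewise linear, the Riemann sums converge to a Stieltjes integral. If $A$ is constant there, every solution therefore satisfies
\begin{equation}\label{rigid}
z(t)=\phi\big(z(t_1),x(t)-x(t_1)\big),\qquad t_1\le t\le t_2.
\end{equation}
Under (E1), this holds without restriction, by the proof of Lemma~\ref{flow lemma}(a). In general, it holds by separation of variables as long as the flow line stays in $\R\setminus\cN$.

\begin{lemma}\label{block lemma}
Suppose that $\sigma^2$ is not locally Lipschitz or that {\rm(E1)} fails. Then there are $z_0$, $A\in\CBV$, and a driver with $\<x\>=0$ for which $dz=\sigma(z)\,dx+dA$, $z(0)=z_0$, has no solution.
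\end{lemma}

\begin{proof}
Let $\xi\notin\cN$ and $\eps\in(0,1]$, and let $I\subset(0,1)$ be a cell. An \emph{$\eps$-block at $\xi$ in $I$} is a pair $(x,A)$ of continuous, piecewise linear functions that vanish outside $I$ and have the following properties.
\begin{enumerate}[\rm(i)]
\item $\sup|x|\le\eps$, $\Var(A)\le\eps$, and $\|x\|_n\le\eps$ for all $n$.
\item The equation $dz=\sigma(z)\,dx+dA$, $z(0)=\xi$, has exactly one solution, and $z(1)=\xi$.
\item The sums $S_n:=\sum_{s\in\T_n}\sigma(z(s))\Delta_sx$ satisfy $|S_n|\ge1$ for some $n$.
\end{enumerate}
Note that $S_n=0$ up to the level of $I$, and that $S_n\to0$ by (ii). We claim that there is $a\in\R$ such that, for each $\eps$, some $\xi$ with $|\xi-a|\le\eps$ admits an $\eps$-block in every cell $I\subset(0,1)$.

Suppose first that $\sigma^2$ is not Lipschitz on some bounded interval. Then, for every $L$, this interval contains a point $\xi\notin\cN$ with
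$$\limsup_{h\to0}|\sigma(\phi(\xi,h))-\sigma(\xi)|/|h|>L.$$
Otherwise the Dini derivatives of $\sigma^2$ would be bounded by $2L$ off $\cN$, and $\sigma^2$ would be Lipschitz there, since it vanishes on $\cN$. Let $a$ be a limit point of such points as $L\to\infty$. Given $\eps$, take $\xi$ within $\eps$ of $a$ and $0<|h|\le\eps/2$ with $|\sigma(\phi(\xi,h))-\sigma(\xi)|\ge4|h|/\eps^2$. Choose $M$ with $\eps^2/2\le2Mh^2\le\eps^2$. Let $A=0$, and let $x$ be a comb in $I$ of height $h$ whose $M$ tips are non-adjacent points of some $\T_n$ and which vanishes on the rest of $\T_n$. Then $S_n=Mh\,(\sigma(\xi)-\sigma(\phi(\xi,h)))$, so that $|S_n|\ge1$.

Suppose next that (E1) fails. For each $k$, there is then a flow segment of duration at most $1$ along which $\sigma$ changes by a factor greater than $k^k$. Cutting it into $k$ pieces, we find $\xi$ and $\zeta=\phi(\xi,v)$ with $|v|\le1/k$ and $\varrho:=\sigma(\xi)/\sigma(\zeta)>k$. For large $k$, the segment from $\xi$ to $\zeta$ must meet the compact interval outside which $\sigma$ is Lipschitz. So these points $\xi$ stay bounded, and we let $a$ be a limit point. Given $\eps$, we may assume that $|\xi-a|\le\eps$, $|v|\le\eps/4$, and $\varrho>4/\eps$.

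In a \emph{$\delta$-pulse}, $x$ moves linearly from $0$ to $v$, then $A$ changes linearly by $\delta$, and then $x$ returns linearly to $0$. For small $\delta$, it takes $z$ from $\xi$ to
$$\xi_\delta:=\phi(\zeta+\delta,-v)=\xi+\varrho\delta+o(\delta),$$
and a $(-\delta)$-pulse takes $z$ back to $\xi$. Let $\delta=\eps/(2M)$. We place $M$ positive and $M$ negative pulses in disjoint cells inside $I$, alternating from left to right and starting with a positive one. The Stieltjes integral of $\sigma(z)\,dx$ over the positive pulses is $M(\xi_\delta-\xi-\delta)$. This tends to $(\varrho-1)\eps/2>1$ as $M\to\infty$, and we fix $M$ so that it exceeds $1$.

We choose the cells one after another, with increasing levels, and all positive pulses first. Each level is taken so high that, from this level on, the part of $x$ already constructed has norm at most $\eps/2$. This gives $\|x\|_n\le\eps/2+2|v|\le\eps$ for all $n$. After the positive pulses have been placed, we fix a level $n$ at which their Riemann sum exceeds $1$. The negative pulses are put into cells of level at least $n$, so they do not contribute to $S_n$. This proves the claim.

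Now choose disjoint cells $I_1,I_2,\dots$ from left to right, accumulating at $1$. Let $I_k$ have level $l_k$ and carry a $2^{-k}$-block at $\xi_k$, where $|\xi_k-a|\le2^{-k}$. Let $S_n^k$ be its sums, and let $n_k>l_k$ satisfy $|S^k_{n_k}|\ge1$. Inductively, take $l_{k+1}>n_k$ so large that $\sum_{j\le k}|S_n^j|\le1/4$ for $n\ge l_{k+1}$. Let $x$ be the sum of the first components of the blocks. Then $\|x\|_n\to0$ by (i) and dominated convergence. Let $A$ have the increments of the $k$-th block on $I_k$, and let it change linearly by $\xi_{k+1}-\xi_k$ between $I_k$ and $I_{k+1}$, starting from $A=0$ before $I_1$. Then $A\in\CBV$.

A solution starting from $\xi_1$ must agree on $I_k$ with the solution of the $k$-th block. Its Riemann sum over $[0,1]$ is thus $\sum_kS^k_n$. The modulus of this sum is at most $1/4$ for $n=l_k$ and at least $3/4$ for $n=n_k$. So it does not converge.
\end{proof}

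The next proof uses the fact that a solution of an autonomous scalar equation cannot cross a set of positive measure on which the velocity has the wrong sign; compare~\cite{Binding}.

\begin{lemma}\label{trap lemma}
Suppose that {\rm(E1)} holds, that $\sigma^2$ is locally Lipschitz, and that $\gamma_l(a)\ge\gamma_r(a)$ for some $a\in\cD$. Then there are a driver $x$, a function $A\in\CBV$, and a bounded continuous $b:\R\to\R$ for which~\eqref{IDE} has no solution with $z_0=a$. If $a\notin\cN$ and $\gamma_l(a)>\gamma_r(a)$, one can take $A=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a trapping drift.} Call a continuous function $g$ \emph{trapping} if, for every $\eps>0$, there are compact intervals $U_+\subset(a,a+\eps)$ and $U_-\subset(a-\eps,a)$, each contained in $\cN$ or disjoint from it, such that $\pm(g+\gamma)\le0$ on a subset of $U_\pm$ of positive measure. There are three cases.
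\begin{enumerate}[\rm(i)]
\item If $a\notin\cN$ and $\gamma_l(a)>\gamma_r(a)$, choose $\kappa$ with $\gamma_r(a)<-\kappa\sigma(a)<\gamma_l(a)$. Then $g:=\kappa\sigma$ is trapping.
\item If $a\notin\cN$ and $\gamma_l(a)=\gamma_r(a)$, then $g(\xi):=-\gamma_l(a)-\sgn(\xi-a)\,\omega(|\xi-a|)$ is trapping for a bounded modulus of continuity $\omega$ that tends to zero slowly enough at $0$.
\item If $a\in\cN$, then $g:=0$ is trapping. Indeed, either $\sigma=0$ on $(a,a+\eps)$, or $\sigma^2$ rises from zero to a positive value within a component of $(a,a+\eps)\setminus\cN$. The left side is analogous.
\end{enumerate}
Put $e:=\sigma$ and $\pi_c(\xi):=\phi(\xi,c)$ in cases (i) and (ii), and $e:=1$ and $\pi_c(\xi):=\xi+c$ in case (iii). Thus $\pi$ is the flow of $e$, and $e(a)\ne0$.

\emph{Step 2: the driver.} Let
$$\gamma^h(\xi):=\frac{\sigma(\xi)-\sigma(\phi(\xi,h))}{2h},\qquad0<h\le1.$$
By Lemma~\ref{flow lemma}(d), these functions are uniformly bounded on compact sets. As $h\downarrow0$, we have $\gamma^h(\xi)\to\gamma(\xi)$ wherever $\gamma(\xi)$ is defined.

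For odd $k$, let $c_k=0$, $h_k=2^{-k}$, and $M_k=1$. Since $a\in\cD$, we can choose $|c_k|\le4^{-k}$ for even $k$ so that the numbers $\gamma(\pi_{c_k}(a))$ are defined and do not converge. For even $k$, we then choose $h_k\le2^{-k}$ so small that
\begin{equation}\label{divergence}
\gamma^{h_k}(\pi_{c_k}(a))\quad\text{does not converge,}
\end{equation}
and finally $M_k$ with $2^{-k}\le\mu_k\le2^{1-k}$. Let $x^\circ$ and $Q$ be given by Lemma~\ref{Cantor lemma} for the single interval $[0,1]$ with mass $1$.

Define a function $p$ as follows. On $I_{k,i}$, it moves linearly from $0$ to $c_k$ in the first third, is constant in the middle third, and returns linearly to $0$ in the last third. Outside these cells, $p=0$. Since $\sum_kN_k|c_k|<\infty$, we have $p\in\CBV$, and $dp$ is carried by the cells. In the three cases, we take
\begin{gather*}
\text{(i)}\ \ x=x^\circ+p+\kappa Q,\ A=0;\qquad\text{(ii)}\ \ x=x^\circ+p,\ A=Q,\ b=g;\\
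\text{(iii)}\ \ x=x^\circ,\ A=p,\ b=1.
\end{gather*}
Suppose that $z$ is a solution with $z_0=a$. In each case,
\begin{equation}\label{unified}
z(t)=a+\lim_n\sum_{s\in\T_n,\,s\le t}\sigma(z(s))\Delta_sx^\circ+\int_0^tg(z)\,dQ+\int_0^te(z)\,dp.
\end{equation}

\emph{Step 3: the equation on the Cantor set.} Let $K$ be the complement in $[0,1]$ of the interiors of the cells $I_{k,i}$, and let $z_{k,i}$ be the value of $z$ at the left end of $I_{k,i}$. On this cell, $Q$ is constant, and $x^\circ$ and $p$ are piecewise linear. By~\eqref{rigid}, we have $z=\phi(\pi_{c_k}(z_{k,i}),x^\circ)$ on the middle third, and $z$ returns to $z_{k,i}$ at the right end. The contributions of the two outer thirds to $\int e(z)\,dp$ cancel. So the last integral in~\eqref{unified} vanishes for $t\in K$.

We evaluate the Riemann sum at level $m_k$. Combs of later stages do not contribute. The comb in $I_{k,i}$ contributes exactly $\mu_k\gamma^{h_k}(\pi_{c_k}(z_{k,i}))$. For a comb $H$ of an earlier stage, all nonzero increments occur in the middle third of its cell, where $z=\phi(\xi,H)$ for a constant $\xi$. The increments of $\phi(\xi,H)$ sum to zero, so by~\eqref{Taylor} this comb contributes $O(\|H\|^2_{m_k})$. Since the cells are disjoint, these terms add up to $O(\|x^\circ_{<k}\|^2_{m_k})$, which tends to zero by Lemma~\ref{comb lemma}. Hence
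\begin{equation}\label{K eq}
z(t)=a+\int_0^tg(z)\,dQ+\lim_{k\uparrow\infty}\mu_k\sum_{i:\,I_{k,i}\subset[0,t]}\gamma^{h_k}(\pi_{c_k}(z_{k,i})),\qquad t\in K.
\end{equation}
Between two points $t_1<t_2$ of $K$, there are $(Q(t_2)-Q(t_1))/\mu_k+O(1)$ cells of stage $k$. So~\eqref{K eq} shows that $z=Z\circ Q$ on $K$ for a Lipschitz function $Z$ on $Q(K)=[0,1]$ with $Z(0)=a$.

\emph{Step 4: $Z$ is constant.} Suppose that $Z$ exceeds $a$ somewhere. Then it crosses an interval $U_+$ from Step 1. That is, on some interval $[q_1,q_2]$ it stays in $U_+$ and runs from the lower to the upper endpoint.

Consider odd $k$. On $U_+$, the function $\gamma^{h_k}$ has a Lipschitz constant of order $1/h_k$, because $\sigma$ is locally Lipschitz off $\cN$ and $\gamma^h=0$ on $\cN$. Also, $z_{k,i}=Z(i\mu_k+O(\mu_k))$ and $\mu_k=2h_k^2$. So the part of the sum in~\eqref{K eq} that corresponds to a subinterval of $[q_1,q_2]$ differs by $O(h_k)$ from the integral of $\gamma^{h_k}(Z)$ over this subinterval. Thus $\gamma^{h_k}(Z)\to Z'-g(Z)$ weakly in $L^2[q_1,q_2]$ along odd $k$. It follows that
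\begin{equation}\label{Z eq}
Z'(q)=(g+\gamma)(Z(q))
\end{equation}
for almost every $q\in[q_1,q_2]$ at which $\gamma(Z(q))$ is defined.

A Lipschitz function maps null sets, as well as the set on which its derivative vanishes, to null sets. So for almost every $\xi\in U_+$, the first $q\ge q_1$ with $Z(q)=\xi$ satisfies both $Z'(q)>0$ and~\eqref{Z eq}. This gives $g+\gamma>0$ almost everywhere on $U_+$, contrary to the choice of $U_+$. In the same way, $Z$ cannot fall below $a$.

Therefore $z_{k,i}=a$ for all $k$ and $i$. Since $N_k\mu_k\to1$, the existence of the limit in~\eqref{K eq} for $t=1$ contradicts~\eqref{divergence}.
\end{proof}

\subsection{Proofs of the results from Section~\ref{uniqueness sec}}

Let $\sigma$ and $b$ be as in Theorem~\ref{uniqueness thm}. Then (E1) holds and $|\gamma|$ is bounded by a multiple of $|\sigma|$, so that $\cD\cap\cN=\emptyset$. For $a\notin\cN$, we use the Lamperti coordinate on the component of $a$. Put
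$$G(y):=\phi(a,y),\qquad F:=(\gamma/\sigma)\circ G=-\tfrac12\sigma'\circ G,\qquad g:=(b/\sigma)\circ G.$$
If $z=G(y)$ and $w:=y-x$, then $B=G(w)$, and~\eqref{B eq} becomes
\begin{equation}\label{Lamperti}
dw=F(y)\,dQ+g(y)\,dA.
\end{equation}

\begin{lemma}\label{splitting lemma}
Suppose that $\cD$ is countable. Let $u_1>u_2>\cdots$ tend to zero, and let $p_j\to0$ with $G(p_j)\notin\cD$. For each $j$, let $d_j(u)$ be one of the three functions
$$F(p_j+u)-F(p_j),\qquad\pm\big(g(p_j+u)-g(p_j)\big).$$
Suppose that $d_j$ has a positive essential infimum on $[u_{j+1},u_j]$, and that the numbers $\tau_j:=\int_{u_{j+1}}^{u_j}du/d_j(u)$ are summable. Then there are $x$ and $A$ for which~\eqref{IDE} has two tame solutions with $z_0=a$. The same holds if $d_j(u)=F(p_j)-F(p_j-u)$ for all $j$.
\end{lemma}

\begin{proof}
We first construct a function with vanishing quadratic variation that visits the points $p_j$. Choose disjoint compact intervals $C_1,C_2,\dots$ in $(0,1)$, ordered from right to left and accumulating at $0$. Let $p$ move linearly from $p_{j+1}$ to $p_j$ on $C_j$ and be constant on the complementary intervals, with $p(0)=0$. Let $p^j$ be equal to $p$ to the right of $C_j$ and to $p_j$ elsewhere. This function is piecewise linear and depends only on $C_1,\dots,C_{j-1}$. So we can choose inductively $l_j>l_{j-1}$ with $\|p^j\|_n\le1/j$ for $n\ge l_j$, and then place $C_j$ in the interior of the first cell of level $l_j$. For $l_j\le n\le l_{j+1}$, we have $p=p^{j+1}$ on $\T_n\setminus\{0\}$. Hence
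$$\|p\|_n\le1/j+|p_j-p_{j+1}|+|p_{j+1}|\longrightarrow0.$$

Let $W_j$ be a nondegenerate compact interval in the gap directly to the right of $C_j$, so that $p=p_j$ on $W_j$. Let $x^\circ$ and $Q$ be given by Lemma~\ref{Cantor lemma}, with $M_k=1$ and $h_k=2^{-k}$, for those pairs $(W_j,\tau_j)$ for which $d_j$ involves $F$. If there are none, let $x^\circ=Q=0$. On each of the other intervals $W_j$, let $A$ change linearly by $\pm\tau_j$, with the sign that occurs in $d_j$. Elsewhere, let $dA=0$.

Define a continuous nondecreasing function $u$ with $u(0)=0$ as follows. It is constant in the gaps between the $W_j$ and after $W_1$, and
$$\int_{u_{j+1}}^{u(t)}\frac{dr}{d_j(r)}=(dQ+|dA|)\big(W_j\cap[0,t]\big),\qquad t\in W_j.$$
Put
$$y_1:=p+x^\circ,\qquad y_2:=y_1+u,\qquad x:=y_1-\int_0^\cdot F(p)\,dQ-\int_0^\cdot g(p)\,dA.$$
Then $x$ is a driver with $\<x\>=Q$. Since $x^\circ$ vanishes almost everywhere with respect to $dQ+|dA|$, both $y_1$ and $y_2$ satisfy~\eqref{Lamperti}. On each $W_j$ that is charged by $dQ$, the function $u$ is a bi-Lipschitz function of $Q$. So $dQ(\{G(y_i)\in\cD\})=0$ for $i=1,2$. By Lemma~\ref{reduction lemma}, $G(y_1)$ and $G(y_2)$ are tame solutions. For the last assertion, take $y_2:=y_1-u$.
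\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniqueness thm}]
(b)$\Rightarrow$(a): We have $\cD=\emptyset$, so a tame solution exists by Theorem~\ref{existence thm}, and every tame solution satisfies~\eqref{B eq}. It suffices to show that two tame solutions that take the same value $a$ at $t_0<1$ agree on a right neighborhood of $t_0$.

If $a\in\cN$, then $B(t_0)=a$, and $|b(z)|+|\gamma(z)|\le c|z-a|\le c'|B-a|$ near $t_0$. By~\eqref{B eq} and Gronwall's inequality, both solutions remain at $a$.

If $a\notin\cN$, write the solutions as $G(y_1)$ and $G(y_2)$, and let $u:=|y_1-y_2|$. As long as both stay in $U$, equation~\eqref{Lamperti} shows that $u$ is Lipschitz with respect to $V$ and that $\dot u\le\omega_U(u)$ a.e. Hence
$$\int_0^{u(t)}\frac{dr}{\omega_U(r)+\eta}\le V(t)-V(t_0)\qquad\text{for all }\eta>0.$$
Letting $\eta\downarrow0$ gives $u(t)=0$.

(a)$\Rightarrow$(b): By the last assertion of Lemma~\ref{trap lemma}, we have $\gamma_l\le\gamma_r$ on $\cD$. So $\cD$ is countable by Lemma~\ref{countable lemma}.

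Suppose that $a\in\cD$. For either sign of $\sigma(a)$, the inequality $\gamma_l(a)\le\gamma_r(a)$ means that
$$\ell:=\limsup_{y\uparrow0}F(y)\le\liminf_{y\downarrow0}F(y)=:\ell'.$$
As $F$ has no limit at $0$, we have $\liminf_{y\uparrow0}F<\ell'$ or $\limsup_{y\downarrow0}F>\ell$. In the first case, there are $\kappa>0$ and negative numbers $p_0<p_1<\cdots$ tending to $0$ such that $G(p_j)\notin\cD$, $F(p_j)\le\ell'-2\kappa$, and $F\ge\ell'-\kappa$ on $(0,|p_0|]$. With $u_j:=|p_{j-1}|$, we get $F(p_j+u)-F(p_j)\ge\kappa$ almost everywhere on $[u_{j+1},u_j]$. Lemma~\ref{splitting lemma} now contradicts (a). The second case is symmetric and uses the last assertion of that lemma. Thus $\cD=\emptyset$, and $\sigma$ is of class $C^1$ off $\cN$.

Now suppose that the integral condition fails at some $a\notin\cN$. Then, for each $m$, the reciprocal of
$$\psi_m(u):=\max_{|p|\le1/m}\big\{2(F(p+u)-F(p))^++|g(p+u)-g(p)|\big\}$$
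is integrable near $0$. In particular, $\psi_{2m}(h)>0$ for some $0<h<1/(2m)$. So one of the functions $F$, $g$, $-g$ has a positive increment over a subinterval of $[-1/m,1/m]$. Dividing this subinterval into steps of length $u$ and using continuity, we see that $\psi_m(u)>0$ for all small $u>0$.

Choose a sequence $\eps_m$ that decreases strictly to $0$, such that $\psi_m>0$ on $(0,\eps_m]$ and $\int_0^{\eps_m}du/\psi_m(u)\le2^{-m}$. For each $u\in[\eps_{m+1},\eps_m]$, one of the three functions in Lemma~\ref{splitting lemma}, formed with some $|p|\le1/m$, is at least $\psi_m(u)/3$ at $u$. By continuity and compactness, $[\eps_{m+1},\eps_m]$ can be divided into finitely many intervals, on each of which a single such function is at least $\psi_m/4$. Enumerating all these intervals from right to left gives the data of Lemma~\ref{splitting lemma}, with $\sum_j\tau_j\le4$. This again contradicts (a).
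\end{proof}

\begin{proof}[Proof of the assertion in Example~\ref{Holder ex}]
For $a=0$, the function $F$ is odd, bounded, and continuous, and $F(y)\ge cy^\alpha$ for some $c>0$ and all small $y\ge0$. Let $u(t):=\delta t^{1/(1-\alpha)}$. If $\delta$ is small, then $u'(t)\le F(y)$ whenever $t\in[0,1]$ and $|y-u(t)|\le u(t)/2$.

Define $t_n\downarrow0$ by $u(t_n)=\sum_{m\ge n}2^{-m/2}$. Let $e_{n,k}$ be the Faber--Schauder function on $[k2^{-n},(k+1)2^{-n}]$, of height $2^{-n/2-1}$. Put $x:=\sum_n\sum_{k<2^n}\theta_{n,k}e_{n,k}$, where $\theta_{n,k}=1$ if $k2^{-n}\ge t_n$ and $\theta_{n,k}=0$ otherwise. Then $|x|\le u/2$. Since the coefficients are bounded, $x$ is $\frac12$-H\"older continuous~\cite{Ciesielski}. By~\cite[Proposition 2.1]{MS}, for dyadic $t$ we have $\<x\>_t=\lim_n2^{-n}\sum_{k\le(2^n-1)t}\theta^2_{n,k}$ whenever this limit exists. So $\<x\>_t=t$ for dyadic $t$, and by monotonicity for all $t$.

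Now $u$ is a subsolution and $-u$ is a supersolution of $w'=F(w+x)$, $w(0)=0$. Hence the maximal solution is at least $u$, and the minimal solution is at most $-u$. By~\eqref{Lamperti}, both give solutions $z=G(w+x)$. These are admissible, because $G\in C^2$ and $\sigma(z)=G'(w+x)$.
\end{proof}

The next proof rests on the fact, familiar from rough path theory~\cite{Lyons}, that many small loops can enclose a fixed area. The successive removal of errors is in the spirit of convex integration.

\begin{proof}[Proof of Proposition~\ref{wild prop}]
Near $0$, the function $G:=\phi(z_0,\cdot)$ is injective and $C^2$, and $G''(0)\ne0$. Let $\eps>0$ be small. We construct continuous functions $\eta$ and $w$ with $\eta(0)=G'(0)$, $w(0)=0$, $w(1)=\eps$, $|\eta-G'(0)|\le\eps$, and $|w|\le2\eps$, such that
\begin{equation}\label{horizontal}
\|\eta\|_n+\|w\|_n\longrightarrow0,\qquad\sum_{s\in\T_n,\,s\le t}\eta(s)\Delta_sw\longrightarrow0\quad\text{for all }t.
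\end{equation}
Then $y:=(G')^{-1}(\eta)$, $x:=y-w$, and $z:=G(y)$ have vanishing quadratic variation, and
$$\sum_{s\le t}\sigma(z(s))\Delta_sx=\sum_{s\le t}G'(y(s))\Delta_sy-\sum_{s\le t}\eta(s)\Delta_sw\longrightarrow z(t)-z_0.$$
So $z$ is a solution, and $z(1)\ne G(x(1))$.

Start with $\eta=G'(0)$ and $w(t)=\eps t$. The \emph{defect} of a piecewise linear pair is the function $d(t):=\int_0^t\eta\,dw$. A \emph{loop of area $c$} in a cell $I$ is a piecewise linear pair $(p,q)$ that vanishes outside $I$ and runs once around a square of side $\sqrt{|c|}$ with axis-parallel edges, oriented so that $\int p\,dq=c$. Adding it to $(\eta,w)$ changes the defect by $c+O(|I|)$ to the right of $I$. The defect on $I$, and all the Riemann sums in~\eqref{horizontal}, change by $O(\sqrt{|c|})+O(|I|)$. Here the constant in $O(\sqrt{|c|})$ is uniform. The constant in $O(|I|)$ depends on the current pair, but we are free to choose $I$ as short as we like.

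In round $k\ge1$, choose $0=t_0<\dots<t_m=1$ such that the defect $d$ at the start of the round oscillates by at most $\eps^24^{-k}$ on each $[t_{i-1},t_i]$. For $i=1,\dots,m$ in turn, add a loop of area $d(t_{i-1})-d(t_i)$ in a short cell inside $(t_{i-1},t_i)$. After $i$ loops, the defect is $O(2^{-k})$ on $[0,t_i]$ and $d-d(t_i)+O(2^{-k})$ on $[t_i,1]$. So the defects of the successive pairs tend to zero uniformly. The pairs converge uniformly, since round $k$ changes each component by at most $\eps2^{-k}$.

We also choose the levels of the cells to be increasing, and that of the $\nu$-th cell so high that, from this level on, the pair constructed before it satisfies $\|\eta\|_n+\|w\|_n\le1/\nu$ and has Riemann sums within $1/\nu$ of its defect. If $n$ lies between the levels of the $\nu$-th cell and the next one, the limit pair agrees on $\T_n$ with that pair plus a single loop, whose area tends to zero. This gives~\eqref{horizontal}.
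\end{proof}

\subsection{Proof of Theorem~\ref{time thm}}

Let $\phi(\tau,\xi,v)$ be the flow of $\sigma(\tau,\cdot)$. It is globally defined and of class $C^1$. Its derivatives satisfy $\phi_{vv}=(\sigma\sigma_\xi)(\tau,\phi)$ and
\begin{equation}\label{flow derivatives}
\phi_\xi=\exp\int_0^v\sigma_\xi(\tau,\phi(\tau,\xi,u))\,du,\qquad\frac{\phi_\tau}{\phi_\xi}=\int_0^v\frac{\sigma_t(\tau,\phi(\tau,\xi,u))}{\phi_\xi(\tau,\xi,u)}\,du.
\end{equation}
Every $z\in C[0,1]$ can be written as $z(t)=\phi(t,B(t),x(t))$, where $B(t)=\phi(t,z(t),-x(t))$. The decomposition in the proof of Lemma~\ref{reduction lemma}(a) acquires only an additional term of order $s'-s$. So $z$ satisfies~\eqref{tame} if and only if $B\in\CBV$. In this case, $\sigma(t,z(t))=\phi_v(t,B(t),x(t))$, and $\phi_{vv}$ is continuous. Hence tame solutions are admissible. By~\eqref{Ito}, they correspond exactly to the solutions $B\in\CBV$ of
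\begin{equation}\label{DS}
dB=\frac{b(t,\phi)}{\phi_\xi}\,dA-\frac{\phi_\tau}{\phi_\xi}\,dt-\frac{\phi_{vv}}{2\phi_\xi}\,dQ,\qquad B(0)=z_0,
\end{equation}
where $\phi$ and its derivatives are evaluated at $(t,B(t),x(t))$. This is the Stieltjes equation used in~\cite{MS}. We have reached it without applying It\^o's formula to the inverse flow, the step that requires $\phi_{\xi\xi}$.

For bounded $v$, the derivative $\phi_\xi$ is bounded and bounded away from zero. So the three coefficients in~\eqref{DS} are continuous and have linear growth in $B$. Carath\'eodory's theorem now gives (a). Under the assumption in (b), formula~\eqref{flow derivatives} shows that, on bounded sets, these coefficients have a modulus of continuity in $B$ of the form $c\,\omega(cu)$. Osgood's uniqueness theorem then gives (b).\qed

\begin{thebibliography}{99}\small

\bibitem{AC} A.~Ananova and R.~Cont. A pathwise Ito formula for weakly differentiable functions. arXiv:2608.07365, 2026.

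\bibitem{BKN} D.~Bartl, M.~Kupper, and A.~Neufeld. Stochastic integration and differential equations for typical paths. \emph{Electron. J. Probab.}, 24, 2019. arXiv:1805.09652.

\bibitem{BW} A.~Bick and W.~Willinger. Dynamic spanning without probabilities. \emph{Stochastic Process. Appl.}, 50:349--374, 1994.

\bibitem{BB} D.~C. Biles and P.~A. Binding. On Carath\'eodory's conditions for the initial value problem. \emph{Proc. Amer. Math. Soc.}, 125:1371--1376, 1997.

\bibitem{Binding} P.~Binding. The differential equation $\dot x=f\circ x$. \emph{J. Differential Equations}, 31:183--199, 1979.

\bibitem{Ciesielski} Z.~Ciesielski. On the isomorphisms of the spaces $H_\alpha$ and $m$. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 8:217--222, 1960.

\bibitem{CR} R.~Coviello and F.~Russo. Nonsemimartingales: stochastic differential equations and weak Dirichlet processes. \emph{Ann. Probab.}, 35:255--308, 2007.

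\bibitem{DKL} P.~Das, D.~Kim, and F.~R. Lim. Banach spaces of continuous paths with finite $p$-th variation. arXiv:2604.05941, 2026.

\bibitem{Davie} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. arXiv:0710.0772, 2007.

\bibitem{DOS} M.~Davis, J.~Ob{\l}\'oj, and P.~Siorpaes. Pathwise stochastic calculus with local times. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:1--21, 2018.

\bibitem{Doss} H.~Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e Sect. B}, 13:99--125, 1977.

\bibitem{Foellmer} H.~F\"ollmer. Calcul d'It\^o sans probabilit\'es. In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, pages 143--150. Springer, 1981.

\bibitem{HR} E.~R. Hassan and W.~Rzymowski. Extremal solutions of a discontinuous scalar differential equation. \emph{Nonlinear Anal.}, 37:997--1017, 1999.

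\bibitem{Hirai} Y.~Hirai. Remarks on F\"ollmer's pathwise It\^o calculus. \emph{Osaka J. Math.}, 56:631--660, 2019.

\bibitem{KR} I.~Karatzas and J.~Ruf. Pathwise solvability of stochastic integral equations with generalized drift and non-smooth dispersion functions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:915--938, 2016.

\bibitem{LPP} R.~M. {\L}ochowski, N.~Perkowski, and D.~J. Pr\"omel. One-dimensional game-theoretic differential equations. arXiv:2101.08041, 2021.

\bibitem{Lyons} T.~J. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana}, 14:215--310, 1998.

\bibitem{MS} Y.~Mishura and A.~Schied. Constructing functions with prescribed pathwise quadratic variation. \emph{J. Math. Anal. Appl.}, 442:117--137, 2016. Numbering as in arXiv:1511.04678, version of April 2016.

\bibitem{RV} F.~Russo and P.~Vallois. Stochastic calculus with respect to continuous finite quadratic variation processes. \emph{Stochastics Stochastics Rep.}, 70:1--40, 2000.

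\bibitem{Schied} A.~Schied. Model-free CPPI. \emph{J. Econom. Dynam. Control}, 40:84--94, 2014.

\bibitem{Sussmann} H.~J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.}, 6:19--41, 1978.

\end{thebibliography}
\end{document}
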